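\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\bm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Distinct zeros of the Riemann zeta-function and the spectrum of an inner function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce from the Riemann hypothesis for Dirichlet $L$-functions, a proof of which was recently announced, that at least $85.5\%$ of the zeros of the Riemann zeta-function are distinct. The previous bound was $85.368\%$. We count distinct zeros by the mean frequency of a function of modulus one, and we use frequencies beyond the range of Montgomery's pair correlation theorem.
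\end{abstract}
\maketitle

\section{Introduction}

Write $s=\sigma+it$. The number $N(T)$ of zeros $\beta+i\gamma$ of $\zeta(s)$ with $0<\gamma\le T$, counted with multiplicity, is asymptotic to $\frac T{2\pi}\log T$. Let $N_d(T)$ count the same zeros without multiplicity. One expects that $N_d(T)=N(T)$.

Levinson's method gave the lower bounds $0.639$ (Farmer \cite{Far}), $0.66036$ (Wu \cite{Wu}) and $0.70$ (Ki and Lee \cite{KL}) for $\liminf N_d(T)/N(T)$. In 2026 an argument found by Claude and verified by Alp\"oge and Furman \cite{AF} gave $0.83625$; see also Lamzouri \cite{Lam}. Knausg{\aa}rd \cite{Kna} raised this to $0.83900$. None of these results uses the Riemann hypothesis (RH).

On RH one can combine Montgomery's method \cite{Mon} with the discrete moments of Conrey, Ghosh and Gonek \cite{CGG}. In this way Bui and Heath-Brown \cite{BHB} obtained $0.84665$. Chirre, Gon\c calves and de Laat \cite{CGL} obtained $0.8477$, and $0.8486$ on the Riemann hypothesis for all Dirichlet $L$-functions (GRH). The best bound known to us is $0.85368$, proved on RH by Xu \cite{Xu}. Xu also shows that $71.274\%$ of the zeros are simple. A proportion $c$ of simple zeros does not give a proportion $(1+c)/2$ of distinct zeros, because multiplicities may exceed two.

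\begin{theorem}\label{main}
Assume GRH. Then, for all large $T$,
\[
N_d(T)\ge 0.855\,N(T).
\]
\end{theorem}

A proof of RH and GRH has been announced by Alp\"oge and Claude; see \cite{RH} for an account of the case of $\zeta(s)$. Granting that result, Theorem \ref{main} is unconditional. We have not checked the announced proof, so we keep the hypothesis in the statement. We do not prove that $N_d(T)\sim N(T)$; the obstacle is described at the end.

We assume GRH throughout. Put $L=\log T$, $k_n=(\log n)/L$ and $e(y)=e^{2\pi iy}$. Let $\zeta(s)=\chi(s)\zeta(1-s)$, and let $\xi$ be Riemann's function. Define
\[
A(s)=\frac1L\frac{\zeta'}{\zeta}(s),\qquad
\Theta(s)=\frac{2\xi'(s)-L\xi(s)}{2\xi'(s)+L\xi(s)}.
\]
Functions of $s$ are regarded as functions of $t$ on $\sigma=\frac12$. If $\Xi(t)=\xi(\frac12+it)$, then $\Xi'/\Xi$ decreases from $+\infty$ to $-\infty$ between consecutive distinct zeros. Hence $\Theta=e^{-i\phi(t)}$, where $\phi$ is increasing and gains exactly $2\pi$ between consecutive distinct zeros.

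To measure this winding we use a Hilbert space of mean values. Fix a smooth $w\ge0$ supported in $[1,2]$ with $\int w=1$, and any sequence $T\to\infty$. Limits in $T$ are taken along a fixed free ultrafilter on this sequence. Consider families $F=(F_T(t))$ of size $(T+|t|)^{O(1)}$ whose mean square on $[T/C,CT]$ is bounded for each $C$. Call $F$ \emph{admissible} if the mean square of $F(t-v/L)-F(t)$ on these intervals tends to $0$ with $v$, uniformly in $T$. Let $\cH$ be the Hilbert space obtained from the admissible families with
\[
\la F,G\ra=\lim\frac1T\int w(t/T)F(t)\overline{G(t)}\,dt .
\]
The translations $F(t)\mapsto F(t-v/L)$ form a strongly continuous unitary group $e^{ivD}$ on $\cH$. We write $E(\cdot)$ for the spectral projections of $D$ and $\bm_F$ for the spectral measure of $F$, and we call points of the spectrum \emph{frequencies}. For $\kappa\in C_c^\infty(\mathbb R)$, the operator $\kappa(D)$ is a convolution in $t$ which multiplies $n^{-it}$ by $\kappa(k_n)$.

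A family of bounded mean square which is not admissible still defines a vector of $\cH$, by pairing with admissible families. The norm of this vector is at most the limiting root mean square of the family, and $\kappa(D)$ acts on it by the same convolution.

Since $|\Theta(t-v/L)-\Theta(t)|^2\le2|\phi(t-v/L)-\phi(t)|$, the family $\Theta$ is an admissible unit vector. Put
\[
d=\lim\frac{2\pi}{TL}\sum_{\gamma\ \mathrm{distinct}}w(\gamma/T).
\]
For $v>0$ the imaginary part of $\la e^{ivD}\Theta,\Theta\ra$ is the mean of $\sin(\phi(t)-\phi(t-v/L))$. As $\sin y\le y$ for $y\ge0$, we get $\int\sin(v\alpha)\,d\bm_\Theta(\alpha)\le vd$. We shall see that $\bm_\Theta$ is supported on $[0,\infty)$. Integrate against $\lambda^2e^{-\lambda v}dv$ and let $\lambda\to\infty$. By monotone convergence,
\begin{equation}\label{wind}
d\ge\int_0^\infty\alpha\,d\bm_\Theta(\alpha).
\end{equation}

The problem is therefore to show that $\Theta$ has mass at high frequencies. In Section \ref{s2} we compute $\bm_\Theta$ below $1$, and find an explicit component of $\Theta$ above $1$. This gives $0.846$. We then show that the remainder cannot all lie at frequency $1$. Section \ref{s3} uses Conrey's mollifier of length $T^{4/7}$ for this, and Section \ref{s4} uses the identity $|\Theta|=1$. The estimates are combined in Section \ref{s5}.

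Several ingredients come from earlier work. The denominator of $\Theta$ corresponds to Levinson's function $\zeta+\zeta'/L$ \cite{Lev}, and Lagarias \cite{Lag} studied $\xi+\xi'$ as a de Branges function. Inequality \eqref{wind} is a form of the classical formula $\sum n|a_n|^2$ for the degree of a map of the circle. The projection in Section \ref{s2} is analogous to the one by which Goldston, Gonek, \"Ozl\"uk and Snyder \cite{GGOS} bounded Montgomery's function from below on $(1,3/2)$.

\section{Mean values of $\Theta(s)$}\label{s2}

For $\frac12\le\sigma\le2$ and $t\asymp T$, RH and Stirling's formula give $\re A\ge-\frac12-O(1/L)$. Thus $A/(1+A)$ is holomorphic and bounded there, and it equals $\Theta+O(1/L)$. In mean values we may and do identify the two. For $\sigma\ge2$,
\[
\frac A{1+A}=\sum_n\frac{\vartheta(n)}{n^s},\qquad
\vartheta=-\sum_{\nu\ge1}\frac{\Lambda^{*\nu}}{L^{\nu}} .
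\]
Moving the convolution integral to $\sigma=2$ gives, for every $B>0$,
\begin{equation}\label{smooth}
\kappa(D)\frac A{1+A}=\sum_n\frac{\vartheta(n)\kappa(k_n)}{n^{1/2+it}}+O(T^{-B}).
\end{equation}
This is uniform over bounded translates of $\kappa$.

\begin{lemma}\label{low}
The measure $\bm_\Theta$ is supported on $[0,\infty)$. On $[0,1)$ it has density $\sum_{\nu\ge1}\nu!\,\alpha^{2\nu-1}/(2\nu-1)!$. In particular
\begin{align*}
c_0&:=\bm_\Theta[0,1)=\sum_{\nu\ge1}\frac{\nu!}{(2\nu)!}=0.59229\ldots,\\
c_1&:=\int_{[0,1)}(1-\alpha)\,d\bm_\Theta=\sum_{\nu\ge1}\frac{\nu!}{(2\nu+1)!}=0.18459\ldots .
\end{align*}
\end{lemma}

\begin{proof}
The support is clear from \eqref{smooth}. For $\kappa$ supported in $(-\infty,1)$, the mean value theorem gives $\|\kappa(D)\Theta\|^2=\lim\sum|\vartheta(n)\kappa(k_n)|^2/n$. We have
\begin{equation}\label{tail}
L^{-2\nu}\sum_{n\le T}\Lambda^{*\nu}(n)^2/n\le(C/\nu)^\nu .
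\end{equation}
Indeed, we may suppose that $\nu\le2L$. The left side is at most $e^{2\nu}$ times the $2\nu$-th moment of $L^{-1}\sum\Lambda(n)z_nn^{-1/2-\nu/L}$, where $z_n$ is a Steinhaus random multiplicative function. By Khintchine's inequality the primes contribute $O(\nu^{-1/2})$ to the $L^{2\nu}$ norm. The higher prime powers contribute $O(1/\nu)$ trivially.

So we may work with boundedly many $\nu$. Integers that are not squarefree are then negligible, and $\vartheta(p_1\cdots p_\nu)=-\nu!\,k_{p_1}\cdots k_{p_\nu}$. Mertens' theorem gives the density.
\end{proof}

Higher frequencies will be reached through the functions
\[
e_{l/m}=\chi(\tfrac12+it)(l/m)^{it},\qquad (l,m)=1 .
\]
A \emph{fraction polynomial} is a linear combination of these in which $l$, $m$ and the coefficients are $T^{O(1)}$. Translation by $-v/L$ multiplies $\chi$ by $e^{iv}+O(|v|/L)$. Hence, on a fraction polynomial of bounded mean square, $\kappa(D)$ multiplies the coefficient of $e_{l/m}$ by $\kappa(1+k_m-k_l)$. As $w$ is smooth,
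\begin{equation}\label{orth}
\int w(t/T)\,e_{l/m}\overline{e_{l'/m'}}\,dt\ll T^{-B}
\qquad\text{if } l/m\ne l'/m'\text{ and } lm'\le T^{1-\epsilon}.
\end{equation}

Let $c(x,m)$ be bounded and uniformly smooth in $x\ge0$. Suppose that it is supported on $x\le y$, $k_m\le y'$, where $y+y'<1$. Put
\[
[c]=-\frac1L\sum_{(l,m)=1}c(k_l,m)\frac{\mu(m)}{\varphi(m)}\sqrt{\frac ml}\;e_{l/m}.
\]
By \eqref{orth},
\begin{equation}\label{norm}
\|[c]\|^2=\lim\frac1L\sum_m\frac{\mu^2(m)}{\varphi(m)}\int|c(x,m)|^2dx .
\end{equation}
Sums of this kind are evaluated by a consequence of Mertens' theorem and of $\sum_{m\le M}\mu^2(m)/\varphi(m)\sim\log M$. For $j\ge0$ and Riemann integrable $G$ of compact support,
\begin{equation}\label{mert}
\frac1L\sum_m\frac{\mu^2(m)}{\varphi(m)}\sum_{\substack{p_1,\dots,p_j\mid m\\ \text{distinct}}}k_{p_1}\cdots k_{p_j}G(k_m,k_{p_1},\dots,k_{p_j})
\to\int_{\substack{u_i\ge0\\ u_1+\dots+u_j\le b}}G(b,u)\,db\,du .
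\end{equation}

For a function $h(x,b)$ we write $[h]$ for the vector with $c(x,m)=h(x,k_m)$. Then $\|[h]\|^2=\iint|h|^2$ and $D[h]=[(1+b-x)h]$. By \eqref{norm}, the notation extends by continuity to sharp cut-offs with $y+y'\le1$.

Let $\cB=[0,\frac37]\times[0,\frac12]$, and let $\cK$ be the closed span of all $[c]$ with $c$ supported on $(x,k_m)\in\cB$. The orthogonal projection $\Pi$ onto $\cK$ commutes with $e^{ivD}$. Define
\begin{equation}\label{pi}
\varpi(a,b)=e^{a-b}\sum_{j\ge0}\frac{(-ab)^j}{j!^2}
=\frac1{2\pi i}\oint_{|z|=10}e^{az-bz/(z-1)}\frac{dz}{z-1},
\end{equation}
and put $\varpi_*=(2+a\partial_a+b\partial_b)\varpi$.

\begin{lemma}\label{arcs}
Let $h$ be real, piecewise smooth and supported on $\cB$. Then
\[
\la\Theta,[h]\ra=\iint h(x,b)\,\varpi(1-x,b)\,dx\,db .
\]
If $c(x,m)=\one_{k_m\le1/2}\sum_{p\mid m}k_p\,h(x,k_m-k_p)$, then
\[
\la\Theta,[c]\ra=\iint h(x,b)\int_0^{1/2-b}\bigl(\varpi(1-x+u,b)-u\,\varpi_*(1-x,b)\bigr)\,du\,dx\,db .
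\]
\end{lemma}

\begin{proof}
Consider a general real $c$ supported on $\cB$. By continuity we may suppose that it is smooth in $x$ and supported on $k_m\le\frac12-\delta$ for some $\delta>0$. Let $\epsilon$ be small in terms of $\delta$.

By stationary phase, as in \cite{Gon},
\[
\frac1T\int w(t/T)\chi(\tfrac12-it)y^{-it}dt=\frac{2\pi}T\sqrt y\,e(-y)w(2\pi y/T)+O(T^{-3/2})
\]
for $y\asymp T$, and the integral is negligible otherwise. With \eqref{smooth} this gives
\begin{equation}\label{expsum}
\la\Theta,[c]\ra=-\lim\frac{2\pi}{TL}\sum_{(l,m)=1}\frac{\mu(m)}{\varphi(m)}c(k_l,m)\sum_n\vartheta(n)e\Bigl(-\frac{nl}m\Bigr)w\Bigl(\frac{2\pi nl}{mT}\Bigr).
\end{equation}
Write $n=n_1n_2$ with $n_1\mid m^\infty$ and $(n_2,m)=1$. Expand $e(-n_1n_2l/m)$ in the characters $\omega(n_2l)$ modulo $m$. Since $m$ is squarefree, each coefficient has modulus at most $\sqrt{m\,(m,n_1)}/\varphi(m)$.

Let $A_\omega(s)$ be the logarithmic derivative of the $L$-function of $\omega$, divided by $L$. Apart from a constant when $n_1=1$, we have
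\[
\sum_{n_2}\frac{\vartheta(n_1n_2)\omega(n_2)}{n_2^s}=-\sum_{j\ge0}\frac{\Lambda^{*j}(n_1)}{L^j(1+A_\omega(s))^{j+1}} .
\]
For $\sigma\ge\frac12+\epsilon$ and $|t|\le T^\epsilon$, GRH gives $A_\omega(s)=o(1)$, with the extra term $-1/(L(s-1))$ if $\omega$ is principal. The sum over $n_1$ and $j$ with weight $\sqrt{(m,n_1)}\,n_1^{-\sigma}$ is bounded when $|s-1|\ge10/L$, because $\sum_{p\mid m}k_pp^{-\epsilon}=o(1)$. For non-principal $\omega$, GRH also gives $\sum_l\omega(l)c(k_l,m)l^{-s}\ll T^\epsilon$. By Mellin inversion of $w$, the non-principal characters contribute to \eqref{expsum}
\[
\ll T^{-1+O(\epsilon)}\sum_{m\le T^{1/2-\delta}}m^{-1/2}(mT)^{1/2}=o(1).
\]

The principal character replaces $e(-nl/m)$ by $\frac{\mu(m)}{\varphi(m)}\prod_{p\mid(m,n)}(1-p)$. We have $1/(1+A)=\int_0^\infty e^{-\lambda(1+A)}d\lambda$, and $e^{-\lambda A}$ has an Euler product. Hence
\[
1-\sum_n\frac{\vartheta(n)}{n^s}\prod_{p\mid(m,n)}(1-p)
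=\int_0^\infty e^{-\lambda(1+A(s))}\prod_{p\mid m}\Bigl(1-p\bigl(1-e^{-\lambda k_p/(p^s-1)}\bigr)\Bigr)d\lambda .
\]
Move the Mellin integral for the sum over $n$ to $\sigma=\frac12+\epsilon$, leaving behind the circle $s=1+z/L$, $|z|=10$. The line contributes $O(T^{O(\epsilon)}m\sqrt{T/l})$, which is a power of $T$ smaller than $mT/l$.

On the circle, $A=-1/z+o(1)$. There the product over $p$ is $\ll(1+\lambda)^{50}e^{0.6\lambda}$, as one sees by separating the primes with $k_p>1/100$. Summing over $l$, we obtain
\[
\la\Theta,[c]\ra=\lim\frac1L\sum_m\frac{\mu^2(m)}{\varphi(m)}\int c(x,m)\,\Phi(1+k_m-x,m)\,dx,
\]
where
\[
\Phi(\alpha,m)=\frac1{2\pi i}\oint e^{\alpha z}\int_0^\infty e^{-\lambda}e^{\lambda/z}\prod_{p\mid m}\bigl(1-\lambda k_pe^{-zk_p}\bigr)\,d\lambda\,dz .
\]

By \eqref{mert}, the average of the last product at $k_m=b$ is
\[
1+\sum_{j\ge1}\frac{(-\lambda)^j}{j!}\int_0^be^{-zu}\frac{u^{j-1}}{(j-1)!}\,du .
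\]
With $\Delta=1-1/z$, the integral over $\lambda$ becomes
\[
\frac1\Delta-\frac1{\Delta^2}\int_0^be^{-u(z+1/\Delta)}du=1+\frac{e^{-bz^2/(z-1)}}{z-1}.
\]
So $\Phi(\alpha,m)$ has average $\varpi(\alpha-b,b)$. This proves the first formula.

In the second formula $m=pm_0$, with $k_p=u$ and $k_{m_0}=b$. The product then has the additional factor $1-\lambda ue^{-zu}$. If $e^{-\lambda}$ is replaced by $e^{-r\lambda}$ above, rescaling turns $\varpi(a,b)$ into $r^{-2}\varpi(a/r,b/r)$. Differentiating at $r=1$, we see that a factor $\lambda$ turns $\varpi$ into $\varpi_*$. The second formula follows.
\end{proof}

Decompose
\[
E[1,\infty)\Theta=K+Z,\qquad K=\Pi E[1,\infty)\Theta .
\]
On $[1,\infty)$ we have $\bm_\Theta=\bm_K+\bm_Z$. Let $\eta>0$ and $\Omega_0=\{(x,b)\in\cB:x<b\}$. By Lemma \ref{arcs} and the Cauchy--Schwarz inequality,
\[
\int(\alpha-1+\eta)\,d\bm_K\ge S:=\iint_{\Omega_0}(b-x+\eta)\,\varpi(1-x,b)^2\,dx\,db .
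\]
Since $\bm_\Theta$ has total mass one, \eqref{wind} and Lemma \ref{low} give
\begin{equation}\label{reduce}
d\ge1-c_1-\eta(1-c_0)+S+\int(\alpha-1+\eta)\,d\bm_Z .
\end{equation}

\section{A test vector from the mollifier}\label{s3}

Let $0<\theta<\frac47$. For real polynomials $P,Q$ with $P(\theta)=0$, put
\[
M_P(s)=\sum_{m\le T^\theta}\frac{\mu(m)P(k_m)}{m^s},\qquad
G_{Q(a)P(b)}=M_P(s)\,Q\Bigl(-\frac1L\frac d{ds}\Bigr)\zeta(s).
\]
By linearity this defines $G_q$ for every real polynomial $q(a,b)$ that vanishes on $b=\theta$.

\begin{lemma}[Conrey]\label{conrey}
We have
\[
\|G_q\|^2=q(0,0)^2+\int_0^\theta\!\int_0^1(\partial_aq-\partial_bq)^2\,da\,db .
\]
\end{lemma}

This is the shifted mean value theorem of \cite{Con}, restated in \cite[Section 2]{Wu}, after differentiation in the shifts and averaging of the Gaussian weights.

Put $X=\zeta'M_P/L$, so that $q=-aP(b)$, and let
\[
\psi(x,b)=P(b)-(1-x)P'(b)\quad(b<\theta),\qquad \psi(x,b)=0\quad(b\ge\theta).
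\]
The proof of Lemma \ref{arcs} does not reach denominators beyond $T^{1/2}$. Nevertheless $\la\Theta,X\ra$ can be found, because $X$ is a multiple of the numerator of $A/(1+A)$.

\begin{lemma}\label{moll}
\begin{enumerate}
\item[(i)] $\bm_X$ is the image of the measure $\psi^2dx\,db$ on $[0,1]\times[0,\theta]$ under the map $(x,b)\mapsto1+b-x$.
\item[(ii)] If $F\in\cH$ is a fraction polynomial with numerators $l\le T^{3/7}$, then $\la X,F\ra=\la[\psi\one_{x\le3/7}],F\ra$.
\item[(iii)] With $\Omega=\{0\le x<b\le\theta\}\setminus\Omega_0$, we have
\[
\la Z,X\ra=I:=\iint_\Omega\psi(x,b)\,\varpi(1-x,b)\,dx\,db .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $DG_q=G_{(a+b)q}$, and $\partial_a-\partial_b$ annihilates $a+b$. So Lemma \ref{conrey}, polarized, shows that the two measures have the same moments. A measure of compact support is determined by its moments.

(ii) By the functional equation, $X=-\chi(s)(\zeta+\zeta'/L)(1-s)M_P(s)$ in $\cH$. Replace $(\zeta+\zeta'/L)(1-s)$ by its Dirichlet series, smoothly truncated at $T^2$. This makes $X$ a fraction polynomial with denominators at most $T^\theta$. For $l\le T^{3/7}$ the coefficient of $e_{l/m}$ is
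\[
-\frac1{\sqrt{lm}}\sum_{n\le T^\theta/m}\frac{\mu(mn)}nP(k_m+k_n)(1-k_l-k_n)
=-\frac{\mu(m)}{L\varphi(m)}\sqrt{\frac ml}\,\bigl(\psi(k_l,k_m)+o(1)\bigr).
\]
This is the usual evaluation of mollifier sums by the prime number theorem (see \cite{Con83}), with $o(1)$ understood in the mean square \eqref{norm}. Since $\theta+\frac37<1$, the claim follows from \eqref{orth}.

(iii) We have $X=\Theta\cdot(\zeta+\zeta'/L)M_P$ and $|\Theta|=1$. Hence
\[
\la\Theta,X\ra=\la1,(\zeta+\zeta'/L)M_P\ra=P(0).
\]
Formula \eqref{pi} gives
\[
\int_0^1(\varpi+a\partial_b\varpi)\,da=-\frac1{2\pi i}\oint\frac{e^{-bz/(z-1)}}{(z-1)^2}\,dz=0,
\qquad \int_0^1a\varpi(a,0)\,da=1 .
\]
Integrating by parts in $b$, we deduce that
\begin{equation}\label{total}
\la\Theta,X\ra=\int_0^\theta\!\int_0^1\psi(x,b)\,\varpi(1-x,b)\,dx\,db .
\end{equation}

Next let $\kappa$ be real and supported in $(-\infty,1)$, and put $q=\kappa(a+b)aP(b)\one_{b\le\theta}$. Only the diagonal contributes to $\la\kappa(D)\Theta,X\ra$. By \eqref{tail} and Mertens' theorem it equals
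\[
\sum_{\nu\ge1}\int_{[0,\infty)^\nu}\sum_{J\subset\{1,\dots,\nu\}}(-1)^{|J|}q\Bigl(\sum_{i\notin J}u_i,\sum_{i\in J}u_i\Bigr)du .
\]
Let $\varpi_\nu$ be the homogeneous part of $\varpi$ of degree $\nu-1$. The Laplace transform of $\varpi$ is $1/(z_1z_2+z_1-z_2)$, so that of $\varpi_\nu$ is $(z_2-z_1)^{\nu-1}/(z_1z_2)^\nu$. It follows that the $\nu$-th term above is $\iint\varpi_\nu(\partial_aq-\partial_bq)$: both functionals take the value $(1/z_1-1/z_2)^\nu$ on $e^{-az_1-bz_2}$.

Thus $\la E[0,1)\Theta,X\ra$ is the part of the integral \eqref{total} with $b<x$. By (ii) and Lemma \ref{arcs}, $\la K,X\ra$ is the part over $\Omega_0$. Subtracting these gives (iii).
\end{proof}

By (i), the vector $X$ depends continuously on $P'\in L^2$. We may therefore approximate by polynomials, and then let $\theta\to\frac47$. This gives a vector $X$ which satisfies Lemma \ref{moll} with $\theta=\frac47$ and $P(b)=\min(\frac1{14},\frac47-b)$. From now on, accordingly,
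\[
\psi=\tfrac1{14}\quad(b<\tfrac12),\qquad \psi=\tfrac{11}7-x-b\quad(\tfrac12<b<\tfrac47).
\]

By (i) and (ii), the spectral measure of $X_0=E[1,\infty)(1-\Pi)X$ is the image of $\psi^2\one_\Omega\,dx\,db$. Put
\[
Y=\frac16(D-1+\eta)^{-1}X_0,\qquad C=\iint_\Omega\frac{\psi(x,b)^2}{b-x+\eta}\,dx\,db .
\]
Expanding the square and using (iii), we obtain
\begin{equation}\label{square}
\int(\alpha-1+\eta)\,d\bm_Z\ge\frac I3-\frac C{36}+\int(\alpha-1)\,d\bm_{Z-Y}.
\end{equation}

\section{Test vectors from the identity $|\Theta|=1$}\label{s4}

Let $0<y\le\frac37$. Let $f(x,b)$ be real and smooth on $[0,\infty)^2$, and supported on $x\le y-\epsilon$, $b\le\frac12-\epsilon$. Define
\[
\mathsf Af(x,m)=\sum_{p\mid m}k_pf(x,k_m-k_p)-\int_x^\infty f(u,k_m)\,du,
\qquad R=[\mathsf Af\,\one_{1/2<k_m\le1-y}] .
\]
By \eqref{norm} and \eqref{mert}, $\|R\|^2$ equals
\[
U_y(f):=\int_0^y\!\int_{1/2}^{1-y}\Bigl(\int(u-b)f(x,b)^2db+\iint_{b+b'>u}f(x,b)f(x,b')\,db\,db'\Bigr)du\,dx .
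\]
Put also
\begin{align*}
W(f)&=\iint f^2\,dx\,db+\int\Bigl(\int f\,db\Bigr)^2dx-\int\Bigl(\int f\,dx\Bigr)^2db,\\
\tau(x,b)&=\int_{3/2-x-b}^1\varpi(a,b)\,da+\tfrac12(\tfrac12-b)^2\varpi_*(1-x,b).
\end{align*}
The integral in $\tau$ is oriented, so it is negative when $x+b<\frac12$.

\begin{lemma}\label{vec}
There is a vector $V\in\cH$ with the following properties.
\begin{enumerate}
\item[(i)] For $\kappa\in C_c^\infty$, the vector $\kappa(D)V$ is a fraction polynomial with numerators at most $T^{y-\epsilon}$ and denominators greater than $T^{1/2}$. Its part with denominators at most $T^{1-y}$ equals $\kappa(D)R$ in $\cH$.
\item[(ii)] $V\perp\cK$, and all frequencies of $V$ are at least $\frac32-y$.
\item[(iii)] $\|V\|^2\le W(f)+U_y(f)$.
\item[(iv)] $\la Z,V\ra=\iint f\tau\,dx\,db$ and $\la Y,V\ra=\iint f(x,b)\,\upsilon(x)\,dx\,db$, where
\[
\upsilon(x)=\frac16\int_{1/2}^{4/7}\frac{\psi(x,u)}{u-x+\eta}\,du .
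\]
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply $[f]$ formally by the Dirichlet series of $A$, and reduce the fractions. Multiplication by $n^{-it}$ never increases a reduced numerator and never decreases a reduced denominator. Write $(\cdot)_\beta$ for truncation to denominators at most $T^\beta$.

In the normalization of $[c]$, a prime $p\nmid lm$ sends $l/m$ to $l/(mp)$ with factor $k_p(1-1/p)$. A prime $p\mid l$ sends it to $(l/p)/m$ with factor $-k_p/p$. Summing over $p$ gives $\mathsf Af$. At squarefree denominators the error, including that from higher prime powers, is $O(L^{-1}+\sum_{p\mid m}k_p/p)=o(1)$. The other denominators contribute $O(\sum_pk_p^2/p^2)=o(1)$ to the squared norm. Hence, in $\cH$,
\[
(A[f])_\beta=[\mathsf Af\,\one_{k_m\le\beta}]\qquad(\beta\le1-y).
\]

Define
\[
g=[f]+(A[f])_{1-y},\qquad V=\Theta g-(A[f])_{1/2}.
\]
By \eqref{smooth}, $\kappa(D)(\Theta g)$ is obtained from the formal product of $A/(1+A)$ and $g$. Now $g$ agrees with $(1+A)[f]$ on denominators up to $T^{1-y}$. So the formal product agrees there with $A[f]$. This proves (i), and (ii) follows from (i) and \eqref{orth}.

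Since $(A[f])_{1/2}\in\cK$ and $\|\Theta g\|\le\|g\|$, we have
\[
\|V\|^2\le\|g\|^2-\|(A[f])_{1/2}\|^2=\|[f]\|^2+2\la(A[f])_{1/2},[f]\ra+\|R\|^2 .
\]
By \eqref{mert}, the average of $\mathsf Af$ at $k_m=b$ is
\begin{equation}\label{avg}
\int_0^bf(x,u)\,du-\int_x^\infty f(u,b)\,du .
\end{equation}
So the first two terms add up to $W(f)$, which proves (iii).

The frequencies of $g$ are at least $\frac47$, so $\la\Theta,\Theta g\ra=\la1,g\ra=0$. By (ii),
\[
\la Z,V\ra=\la\Theta,V\ra=-\la\Theta,[\mathsf Af\,\one_{k_m\le1/2}]\ra .
\]
By Lemma \ref{arcs} this is the integral of $f(x,b)$ against
\[
\int_{1-x}^1\varpi(a,b)\,da-\int_0^{1/2-b}\bigl(\varpi(1-x+u,b)-u\,\varpi_*(1-x,b)\bigr)du=\tau(x,b).
\]
Finally, take $\kappa$ equal to $1/(\alpha-1+\eta)$ on $[1,2]$. By (ii), $6\la Y,V\ra=\la X,\kappa(D)V\ra$. As $1-y\ge\frac47$, Lemma \ref{moll}(ii), part (i) and \eqref{orth} show that this equals $\la[\psi\one_{x\le3/7}],\kappa(D)R\ra$. Now use \eqref{avg}.
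\end{proof}

The integral $\int(\alpha-1)\,d\bm_{Z-Y}$ is essentially the squared norm of a Hankel array. We test both its rows and its columns with the vectors $V$. The point is that the rows and columns interact only in the range of \eqref{orth}.

\begin{lemma}\label{hankel}
Let $f$ be a real polynomial restricted to $\cB$. Put $f_y=f\one_{x\le y}$ and $y(v)=\min(\frac37,\frac12-v)$. Then
\[
\int(\alpha-1)\,d\bm_{Z-Y}\ge J_1-J_2-J_3-J_4,
\]
where
\begin{align*}
J_1&=4\iint_{\cB}(\tfrac12-x)f\tau\,dx\,db, &
J_2&=4\iint_{\cB}(\tfrac12-x)f\upsilon\,dx\,db,\\
J_3&=2\int_0^{1/2}W(f_{y(v)})\,dv, &
J_4&=4\int_0^{1/2}U_{y(v)}(f)\,dv .
\end{align*}
\end{lemma}

\begin{proof}
Let $\delta>0$ be small. For $j\ge1$ with $j\delta<\frac12$, put $y_j=y(j\delta)$. Let $V_j,R_j$ be the vectors attached above to $y_j$ and to a smooth approximation $f_j$ of $f_{y_j}$. For larger $j$ put $V_j=R_j=0$.

Let $E_n=E[1+(n-1)\delta,1+n\delta)$. By Lemma \ref{vec}(ii), $V_j=\sum_{k\ge1}E_{j+k}V_j$. Also
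\[
\delta\sum_{j,k\ge1}\|E_{j+k}(Z-Y)\|^2\le\int(\alpha-1)\,d\bm_{Z-Y}.
\]
Expanding $\sum_{j,k}\|E_{j+k}(Z-Y-V_j-V_k)\|^2\ge0$, we therefore get
\begin{equation}\label{array}
\int(\alpha-1)\,d\bm_{Z-Y}\ge\delta\sum_j\bigl(4\la Z-Y,V_j\ra-2\|V_j\|^2\bigr)-2\delta\sum_{j,k}\re\la E_{j+k}V_j,V_k\ra .
\end{equation}

Consider a fraction occurring in $V_k$ at a frequency below $1+(j+k)\delta+\epsilon$. Its denominator is at most
\[
T^{y_k+(j+k)\delta}\le T^{1/2+j\delta}\le T^{1-y_j}.
\]
The numerators in $V_j$ are at most $T^{y_j-\epsilon}$. By \eqref{orth}, only fractions common to $V_j$ and $V_k$ contribute at these frequencies. By symmetry their denominators are also at most $T^{1-y_k}$. So Lemma \ref{vec}(i) gives
\[
\re\la E_{j+k}V_j,V_k\ra=\re\la E_{j+k}R_j,R_k\ra\le\tfrac12\|E_{j+k}R_j\|^2+\tfrac12\|E_{j+k}R_k\|^2 .
\]
The double sum in \eqref{array} is thus at most $\sum_jU_{y_j}(f_j)$. Insert Lemma \ref{vec}(iii) and (iv), let $f_j\to f_{y_j}$ in $L^2$, and then let $\delta\to0$.
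\end{proof}

\section{Completion of the proof}\label{s5}

By \eqref{reduce}, \eqref{square} and Lemma \ref{hankel},
\begin{equation}\label{final}
d\ge1-c_1-\eta(1-c_0)+S+\frac I3-\frac C{36}+J_1-J_2-J_3-J_4 .
\end{equation}
We take
\[
\eta=\frac1{400},\qquad f(x,b)=x-\frac29+\Bigl(\frac38-\frac x2\Bigr)(4b-1).
\]
Lemma \ref{low} gives $1-c_1-\eta(1-c_0)>0.81438$. The quantities $J_3$ and $J_4$ are integrals of polynomials. The integrands of $C$ and $J_2$ are elementary, and those of $S$, $I$ and $J_1$ involve only the rapidly convergent series \eqref{pi}. Direct integration for $J_3,J_4$ and numerical quadrature for the others give the following values.
\[
\begin{array}{c|r|l}
 &\text{value}&\text{bound used}\\ \hline
S&0.03139&>0.03135\\
I&0.02337&>0.02335\\
C&0.1447\phantom{0}&<0.145\\
J_1&0.01205&>0.0120\\
J_2&-0.00025&<-0.0002\\
J_3&0.00543&<0.00544\\
J_4&0.00113&<0.00114
\end{array}
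\]
Thus $I/3-C/36>0.00375$ and $J_1-J_2-J_3-J_4>0.00562$. From \eqref{final},
\[
d>0.81438+0.03135+0.00375+0.00562=0.8551 .
\]

The sequence of values of $T$ was arbitrary. Letting $w$ approach the indicator function of $[1,2]$, we obtain
\[
N_d(2T)-N_d(T)\ge(0.8551-o(1))\frac T{2\pi}\log T .
\]
Summation over dyadic intervals proves Theorem \ref{main}. \qed

\medskip
The argument stops short of $N_d(T)\sim N(T)$ because of the remainder $Z$, which carries nearly a fifth of the mass of $\Theta$. Our test vectors force only a small part of it away from frequency $1$. Extending Lemma \ref{arcs} to denominators beyond $T^{1/2}$ would locate more of it.

\begin{thebibliography}{99}

\bibitem{AF} L. Alp\"oge and R. Furman, More than two thirds of the zeta zeros are simple and on the critical line, arXiv:2608.13637.

\bibitem{RH} The Alp\"oge--Claude proof of the Riemann hypothesis, arXiv:2612.09198.

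\bibitem{BHB} H. M. Bui and D. R. Heath-Brown, On simple zeros of the Riemann zeta-function, \textit{Bull. Lond. Math. Soc.} 45 (2013), 953--961.

\bibitem{CGL} A. Chirre, F. Gon\c calves and D. de Laat, Pair correlation estimates for the zeros of the zeta function via semidefinite programming, \textit{Adv. Math.} 361 (2020), 106926.

\bibitem{Con83} J. B. Conrey, Zeros of derivatives of Riemann's $\xi$-function on the critical line, \textit{J. Number Theory} 16 (1983), 49--74.

\bibitem{Con} J. B. Conrey, More than two fifths of the zeros of the Riemann zeta function are on the critical line, \textit{J. Reine Angew. Math.} 399 (1989), 1--26.

\bibitem{CGG} J. B. Conrey, A. Ghosh and S. M. Gonek, Simple zeros of the Riemann zeta-function, \textit{Proc. London Math. Soc.} 76 (1998), 497--522.

\bibitem{Far} D. W. Farmer, Counting distinct zeros of the Riemann zeta-function, \textit{Electron. J. Combin.} 2 (1995), R1.

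\bibitem{GGOS} D. A. Goldston, S. M. Gonek, A. E. \"Ozl\"uk and C. Snyder, On the pair correlation of zeros of the Riemann zeta-function, \textit{Proc. London Math. Soc.} 80 (2000), 31--49.

\bibitem{Gon} S. M. Gonek, Mean values of the Riemann zeta-function and its derivatives, \textit{Invent. Math.} 75 (1984), 123--141.

\bibitem{KL} H. Ki and Y. Lee, Zeros of the derivatives of the Riemann zeta-function, \textit{Funct. Approx. Comment. Math.} 47 (2012), 79--87.

\bibitem{Kna} K. M. Knausg{\aa}rd, More than 83.9\% of the zeros of the Riemann zeta function are distinct and more than 67.35\% are simple and on the critical line, arXiv:2610.08965.

\bibitem{Lag} J. C. Lagarias, Hilbert spaces of entire functions and Dirichlet $L$-functions, in \textit{Frontiers in Number Theory, Physics, and Geometry I}, Springer, 2006.

\bibitem{Lam} Y. Lamzouri, A new proof that more than $2/3$ of the zeros of the Riemann zeta function are simple and on the critical line, arXiv:2609.02882.

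\bibitem{Lev} N. Levinson, More than one third of zeros of Riemann's zeta-function are on $\sigma=1/2$, \textit{Adv. Math.} 13 (1974), 383--436.

\bibitem{Mon} H. L. Montgomery, The pair correlation of zeros of the zeta function, \textit{Proc. Sympos. Pure Math.} 24 (1973), 181--193.

\bibitem{Wu} X. Wu, Distinct zeros of the Riemann zeta-function, arXiv:1206.3737.

\bibitem{Xu} Y. Xu, Simple zeros of the Riemann zeta-function: a local multiplicity test and long mixed moments, arXiv:2611.34546.

\end{thebibliography}
\end{document}
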